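\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\un}[1]{\mathbf 1_{#1}}

\title[Hitting and leaving zero for stable SDE]{Hitting zero, leaving zero and uniqueness for SDE driven by one-sided stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-negative solutions of $dZ=\sigma(Z_-)\,dL+b(Z)\,dt$, where $L$ is spectrally positive $\alpha$-stable and the coefficients are locally Lipschitz only away from $0$. Without assuming self-similarity, we give necessary and sufficient conditions for hitting $0$ and for leaving it. Solutions spending no time at $0$ are always unique in law. They are pathwise unique and strong if $\sigma$ is non-decreasing, and this hypothesis cannot be dropped. For a drift which is positive at $0$ we find an exact integral test for unrestricted pathwise uniqueness. It shows that the H\"older exponent $1-1/\alpha$ of Li and Mytnik is optimal.
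\end{abstract}
\maketitle

\section{Introduction and Results}

For SDEs driven by a spectrally positive stable process of index $\alpha\in(1,2)$, the Yamada--Watanabe method gives pathwise uniqueness if the drift is Lipschitz and the noise coefficient is non-decreasing and H\"older continuous of order $1-1/\alpha$; see \cite{FL,LM,Fo}. Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} showed that a non-Lipschitz drift changes the picture. For the coefficients
\begin{equation}\label{power}
\sigma(x)=x^\beta,\qquad b(x)=\theta x^\eta,\qquad x>0,
\end{equation}
with $1-1/\alpha<\beta<1$ and $\eta=1-\alpha(1-\beta)$, they proved that a solution spending no time at zero exists exactly when $\theta>\Gamma(\alpha\beta)/\Gamma(\eta)$. It is then strong and unique in its class. Their restrictions make the equation self-similar and permit a power transformation.

In this paper we answer the same questions for the general equation
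\begin{equation}\label{sde}
Z_t=Z_0+\int_0^t\sigma(Z_{s-})\,dL_s+\int_0^tb(Z_s)\,ds,\qquad t\geq0,
\end{equation}
where $\log\E[e^{-\lambda L_1}]=\lambda^\alpha$ and $Z_0\geq 0$ is deterministic. Throughout, $b$ and $\sigma$ are locally Lipschitz on $(0,\infty)$ and, for some constant $C$,
\begin{equation}\label{ass}
\begin{gathered}
0<\sigma(x)\leq C(1+x)\quad(x>0),\qquad |b(x)|\leq Cx\quad(x\geq1),\\
b(x)\geq-C\quad(0<x<1).
\end{gathered}
\end{equation}
No modulus of continuity is imposed at zero, and $b$ may be unbounded there. We put $\sigma(0)=0$ and, unless stated otherwise, $b(0)=0$. Apart from \cite{BDMZ}, the closest earlier results are the following.
\begin{itemize}
\item[-] Li, Yang and Zhou \cite{LYZ} and Ma, Yang and Zhou \cite{MYZ} give sufficient conditions for extinction and for non-extinction, allowing more general jump measures. Their processes are absorbed at zero.
\item[-] Rivero \cite{R} and Fitzsimmons \cite{F} determine when a positive self-similar Markov process has an extension leaving zero continuously.
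\item[-] Foucart and Rebotier \cite{FR} construct Feller extensions at zero of branching processes with a drift of L\'evy--Khintchine form. Stable branching corresponds to $\sigma(x)=x^{1/\alpha}$. They decide whether the extension leaves zero when a certain upper limit is below $1$ or the corresponding lower limit is above $1$.
\end{itemize}

We work on stochastic bases $(\Omega,\mathcal G,(\mathcal G_t),\P)$ with the usual conditions, on which $L$ is a $(\mathcal G_t)$-L\'evy process. A \emph{solution} is a non-negative adapted c\`adl\`ag process satisfying \eqref{sde}, with an absolutely convergent drift integral. It is \emph{strong} if it is adapted to the augmented filtration of $L$. We speak of a \emph{weak solution} when the basis may be chosen. Up to $T_0:=\inf\{t\geq0:Z_t=0\}$ there is a pathwise unique solution. Absorbing it at zero gives a strong solution $\bar Z$, see Lemma \ref{absorbed}. Zero is \emph{accessible} if $\P(T_0<\infty)>0$ for every $Z_0>0$.

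Our criteria involve
\[
\gamma:=\alpha-1,\qquad k(x):=\frac{x^{\gamma-1}}{\Gamma(\gamma)},\qquad q(x):=\frac{b(x)}{\sigma(x)^\alpha},\qquad x>0,
\]
and the kernel $K:=\sum_{n\geq0}K_n$ on $\{0<x<y\}$, where
\[
K_0(x,y):=k(y-x),\qquad K_{n+1}(x,y):=\int_x^yK_n(x,z)q(z)k(y-z)\,dz.
\]
We shall see that the series converges and that $K\geq0$.

\begin{theorem}\label{T0}
Zero is accessible if
\begin{equation}\label{test}
\int_0^1\int_0^yK(x,y)\,dx\,\frac{dy}{\sigma(y)^\alpha}<\infty.
\end{equation}
Otherwise $T_0=\infty$ almost surely for every $Z_0>0$.
\end{theorem}

To describe what happens after $T_0$ we use, as in \cite{BDMZ}, the class $\cS$ of non-negative processes with $\int_0^\infty\un{\{Z_t=0\}}dt=0$ almost surely. For $\kappa\in\{0,1\}$ consider the linear equation
\begin{equation}\tag{E$_\kappa$}
\sigma(y)^\alpha m(y)=\int_0^yk(y-x)\Big(b(x)m(x)-\kappa\int_x^\infty m(z)\,dz\Big)dx
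\end{equation}
for almost every $y>0$, the last term being absent if $\kappa=0$. We call it \emph{solvable} if it has a solution $m\geq0$, not almost everywhere zero, such that $\int_0^a(1+|b|)m<\infty$ for all $a$ and, if $\kappa=1$, $\int_0^\infty m<\infty$.

Let $\phi_{r,t}(x)$, $t\geq r$, be the solution started from $x$ at time $r$ and absorbed at zero. With $\sup\emptyset=0$, define
\begin{equation}\label{formula}
M_{s,t}:=\lim_{n\to\infty}\ \sup_{r\in\Q\cap[s,t]}\phi_{r,t}(1/n),\qquad Z^*_t:=\bar Z_t\vee M_{0,t}.
\end{equation}
We only use this for non-decreasing $\sigma$, when the limit is monotone. Here is the main result.

\begin{theorem}\label{T1}
Suppose that zero is accessible and let $Z_0\geq0$.
\begin{itemize}
\item[A)] If $(\mathrm E_0)$ is solvable, then \eqref{sde} has a weak solution $Z\in\cS$, and its law is unique. If moreover $\sigma$ is non-decreasing, then $Z$ is strong, is pathwise unique in $\cS$, and dominates every other solution. In that case, almost surely, $Z_t=Z_t^*$ for almost every $t$.
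\item[B)] If $(\mathrm E_0)$ is not solvable, then $\bar Z$ is the only solution of \eqref{sde}.
\end{itemize}
With $(\mathrm E_1)$ in place of $(\mathrm E_0)$, both statements hold whether or not zero is accessible.
\end{theorem}

\begin{remark}
Bass, Burdzy and Chen \cite{BBC} proved pathwise uniqueness among solutions spending no time at zero for a degenerate Brownian equation. Our method is different. Formula \eqref{formula} is modelled on Skorokhod's formula for the reflected process, and its proof is a pathwise form of Siegmund's duality \cite{S} between reflection and absorption.
\end{remark}

One would like to remove the monotonicity of $\sigma$ from part A). This is impossible.

\begin{theorem}\label{T2}
For every $\alpha\in(1,2)$ there are bounded continuous $b,\sigma$ on $[0,\infty)$, vanishing at $0$ and positive and locally Lipschitz elsewhere, such that the following holds for $Z_0=0$. Equation \eqref{sde} has two different solutions in $\cS$ driven by the same $L$, and no solution in $\cS$ is strong.
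\end{theorem}

We do not know whether such an example exists with $Z_0>0$. Next, if $b(0)>0$, then absorption is no longer allowed and one can ask for uniqueness among all solutions.

\begin{theorem}\label{T3}
Suppose in addition that $b,\sigma$ are continuous on $[0,\infty)$, that $\sigma$ is non-decreasing and that $\sigma(0)=0<b(0)$. For any $Z_0\geq0$, pathwise uniqueness holds for \eqref{sde} if and only if
\begin{equation}\label{yw}
\int_0^1\frac{x^{\alpha-2}}{\sigma(x)^\alpha}\,dx=\infty.
\end{equation}
\end{theorem}

In particular, pathwise uniqueness fails for $dZ=Z_-^\beta\,dL+dt$ whenever $0<\beta<1-1/\alpha$. Hence the exponent $1-1/\alpha$ in \cite{LM,Fo} cannot be lowered. The failure is caused by stickiness at zero, as in the equation for sticky Brownian motion \cite{C,W,EP}; sticky L\'evy processes are studied in \cite{RU}.

For power coefficients the criteria can be evaluated for all exponents. Put $\eta_*:=1-\alpha(1-\beta)$, and let $\theta_*:=\Gamma(\alpha\beta)/\Gamma(\eta_*)$ if $\eta_*>0$ and $\theta_*:=0$ otherwise.

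\begin{cor}\label{C}
Consider \eqref{power} with $\beta\in[0,1)$, $\eta\in(-\infty,1)$, $\theta\geq0$, $b(0)=\sigma(0)=0$ and $Z_0>0$.
\begin{itemize}
\item[i)] If $\theta=0$, or $\eta>\eta_*$, or $\eta=\eta_*$ and $\theta\leq\theta_*$, then zero is accessible and $\bar Z$ is the only solution.
\item[ii)] If $\eta=\eta_*$ and $\theta_*<\theta<\Gamma(\alpha)$, then zero is accessible and there is exactly one solution in $\cS$. It is strong and differs from $\bar Z$.
\item[iii)] In all other cases $T_0=\infty$ almost surely.
\end{itemize}
\end{cor}

For $\eta\geq0$ the assertions about hitting zero are known from \cite{BDMZ,LYZ}. Part ii) for $\beta>1-1/\alpha$ is the theorem of \cite{BDMZ}.

It may help to set formally $\alpha=2$. Then $k\equiv1$ and $K(x,y)=\exp\int_x^yq$, so that \eqref{test} is Feller's test. A solution of $(\mathrm E_0)$ must be a multiple of the speed density $\sigma(y)^{-2}\exp\int_1^yq$. Solvability then says that the speed measure is finite near zero and that reflection needs no local time term.

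\subsubsection*{Organization of the Proofs}
Theorems \ref{T0}, \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3, 4 and 5 respectively. Section 6 treats power coefficients. The letter $C$ denotes constants whose value may change.

\section{The Scale Kernel and the Proof of Theorem \ref{T0}}

Let $\nu(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}dz$ be the L\'evy measure of $L$. Let $\cD$ be the set of smooth functions on $[0,\infty)$ which are constant outside a bounded set. We use the fractional integrals
\[
I\psi(y):=\int_0^yk(y-x)\psi(x)\,dx,\qquad J^p\psi(x):=\int_x^\infty\frac{(y-x)^{p-1}}{\Gamma(p)}\psi(y)\,dy.
\]
The operator $I$ is the adjoint of $J^\gamma$ and is also applied to measures. Moreover $J^pJ^{p'}=J^{p+p'}$. By Taylor's formula,
\[
\cL f(x):=\int_0^\infty\big(f(x+z)-f(x)-zf'(x)\big)\nu(dz)=J^{2-\alpha}f''(x).
\]
Hence, for $f\in\cD$ and $\psi\in C_c^\infty(0,\infty)$, we have $J^\alpha\psi\in\cD$ and
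\begin{equation}\label{frac}
J^\gamma\cL f=-f',\qquad\cL J^\alpha\psi=\psi,\qquad(J^\alpha\psi)'=-J^\gamma\psi.
\end{equation}
Set $\cA f:=\sigma^\alpha\cL f+bf'$. By It\^o's formula and the scaling of $\nu$, the process $f(Z_t)-\int_0^t\cA f(Z_s)\,ds$ is a local martingale for every solution $Z$.

\begin{lemma}\label{absorbed}
The absorbed process $\bar Z$ does not explode, satisfies $\bar Z_{T_0-}=0$ on $\{0<T_0<\infty\}$, and is a solution. The first two assertions do not need the last inequality in \eqref{ass}.
\end{lemma}

\begin{proof}
Let $Z_0>0$. There is a unique strong solution up to the limit $\zeta$ of the exit times from $(1/n,n)$. Take a smooth $V\geq1$ with $V=1$ on $[0,1]$ and $V(x)=x$ for $x\geq2$. Then $\cA V\leq CV$, so the path is bounded on $[0,\zeta)$ if $\zeta<\infty$. On this event the stochastic integral in \eqref{sde} converges at $\zeta$. As $b$ is bounded on compact subintervals of $(0,\infty)$, each such interval is crossed downwards only finitely often before $\zeta$. Thus the path tends to $0$ and $\zeta=T_0$. Finally, \eqref{ass} gives $\int_0^{T_0}b^-(\bar Z_s)\,ds<\infty$ on this event, and the equation then gives the same for $b^+$.
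\end{proof}

Volterra equations for the scale functions of L\'evy processes with level-dependent drift appear in \cite{CPRY}. We need the following version.

\begin{lemma}\label{kernel}
The series defining $K$ converges absolutely, $K\geq0$, and
\begin{equation}\label{volterra}
K(x,y)=k(y-x)+\int_x^yK(x,z)q(z)k(y-z)\,dz.
\end{equation}
Let $\psi\geq0$ be continuous on $(0,\infty)$ with bounded support. Then $g(x):=\int_x^\infty K(x,y)\psi(y)\,dy$ is continuous, is positive wherever $\psi$ is, and satisfies $g=J^\gamma(qg+\psi)$.
\end{lemma}

\begin{proof}
If $|q|\leq Q$ on $[x,y]$, then
\[
|K_n(x,y)|\leq Q^n\frac{(y-x)^{(n+1)\gamma-1}}{\Gamma((n+1)\gamma)}.
\]
This gives convergence and local boundedness of $g$. Both equations follow by Fubini's theorem, and the second shows that $g$ is continuous. Let $\Sigma$ be the subordinator with Laplace exponent $\lambda^\gamma$, whose potential density is $k$. Expanding the exponential and using the Markov property, we get
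\[
g(x)=\E\int_0^\infty\exp\Big(\int_0^tq(x+\Sigma_s)\,ds\Big)\psi(x+\Sigma_t)\,dt.
\]
The same computation with $|q|$ justifies the expansion. The positivity claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
Fix $c>0$ and a continuous $\varphi:[0,\infty)\to[0,1]$ with bounded support and $\varphi=1$ on $[0,c]$. Set
\begin{equation}\label{fg}
g(x):=\int_x^\infty K(x,y)\frac{\varphi(y)}{\sigma(y)^\alpha}\,dy,\qquad f(x):=\int_x^\infty g(y)\,dy.
\end{equation}
Then $f$ is non-negative, non-increasing, and strictly decreasing on $(0,c]$. By Lemma \ref{kernel}, $f=J^\alpha\psi$ with $\psi=qg+\varphi\sigma^{-\alpha}$. For $\eps>0$, approximate $\psi$ uniformly on $[\eps,\infty)$ by functions $\psi_n\in C_c^\infty(0,\infty)$ supported in a common bounded set. By \eqref{frac}, $J^\alpha\psi_n\to f$ and $\cA J^\alpha\psi_n\to\sigma^\alpha\psi-bg=\varphi$, uniformly on $[\eps,\infty)$. There are no negative jumps, so for $Z_0=x>\eps$ we obtain
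\begin{equation}\label{dynkin}
\E_x[f(\bar Z_\tau)]=f(x)+\E_x\int_0^\tau\varphi(\bar Z_s)\,ds
\end{equation}
for every bounded stopping time $\tau$ not exceeding the hitting time $T_\eps$ of $\eps$.

Let $\eps<x<c$ and let $\tau_\eps$ be the exit time from $(\eps,c)$. From \eqref{dynkin},
\begin{equation}\label{exit}
\E_x[\tau_\eps]\leq f(\eps),\qquad\P_x(\bar Z_{\tau_\eps}=\eps)\geq\frac{f(x)-f(c)}{f(\eps)-f(c)}>0.
\end{equation}
As $c$ is arbitrary, every lower positive level is hit with positive probability. By the strong Markov property and the absence of negative jumps, $\P_x(T_0<\infty)$ is therefore positive for all $x>0$ or for none.

If $f(0+)<\infty$, letting $\eps\to0$ in \eqref{exit} shows that with positive probability zero is hit in finite time, before $[c,\infty)$. Conversely, if $\P_x(T_0\leq t)=p>0$, then \eqref{dynkin} with $\tau=t\wedge T_\eps$ gives $pf(\eps)\leq f(x)+t$, so $f(0+)<\infty$. Thus, for each admissible $\varphi$, accessibility is equivalent to $f(0+)<\infty$. Bounding $\un{[0,1]}$ above and below by such functions finishes the proof. The same argument shows that the upper limit $1$ in \eqref{test} may be replaced by any $a>0$.
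\end{proof}

\section{Leaving Zero and the Proof of Theorem \ref{T1}}

We begin with uniqueness. The first two lemmas use neither the last inequality in \eqref{ass} nor the value of $b(0)$.

\begin{lemma}\label{compare}
Let $\sigma$ be non-decreasing. Let each of $X,Y$ be a solution or an absorbed solution from time $r$ on, driven by $L$ and possibly defined only before a stopping time. Almost surely on $\{X_r\leq Y_r\}$, we have $X\leq Y$ from time $r$ up to and including the first zero of $Y$ in $[r,\infty)$.
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{t\geq r:X_t\geq Y_t\}$. The maps $x\mapsto x+\sigma(x)z$, $z\geq0$, are increasing, so a jump cannot reverse the order. Hence $X_\tau=Y_\tau$ if $\tau$ is finite. If the common value is positive, the processes coincide until they reach zero, because the coefficients are locally Lipschitz.
\end{proof}

The next lemma is the key step. The last time $s$ with $M_{s,t}>y$ is found by reading the noise backwards from $t$. The proof shows that a solution in $\cS$ is not at zero at such a time.

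\begin{lemma}\label{key}
Let $\sigma$ be non-decreasing and let $Z$ be a solution on $[0,R)$, where $R$ is a stopping time. Then almost surely $\bar Z_t\leq Z_t\leq Z_t^*$ for all $t<R$. Moreover, for all $y,T>0$,
\begin{equation}\label{keyineq}
\int_0^T\P(Z_t\leq y<M_{0,t},\ t<R)\,dt\leq\E\int_0^{T\wedge R}\un{\{Z_s=0\}}\,ds.
\end{equation}
In particular, if $Z$ spends no time at zero, then almost surely $Z_t=Z^*_t$ for almost every $t<R$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Discard a null set so that Lemma \ref{compare} applies to $Z$ and all $\phi_{r,\cdot}(1/n)$ with rational $r$. Clearly $Z\geq\bar Z$, with equality up to $T_0$. Suppose that $T_0<t<R$ and $Z_t>0$, and let $g$ be the supremum of the zeros of $Z$ in $[0,t]$. Since $\sigma(0)=0$, there are no jumps from zero. Hence $Z_g=0$ and $g<t$. Given $n$, choose a rational $r\in(g,t)$ with $Z_r\leq1/n$. As $Z>0$ on $[r,t]$, Lemma \ref{compare} gives $Z_t\leq\phi_{r,t}(1/n)$. Thus $Z_t\leq M_{0,t}$. The same lemma also gives, for rational $r\leq t<R$,
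\begin{equation}\label{below}
Z_r\geq1/n\quad\Longrightarrow\quad Z_t\geq\phi_{r,t}(1/n),
\end{equation}
because $\phi_{r,\cdot}(1/n)$ is absorbed no later than the next zero of $Z$.

\textbf{Step 2:} Fix a rational $\delta>0$ and put $s_i:=i\delta$. Since $M_{s,t}$ is non-increasing in $s$ and vanishes for $s>t$, the events
\[
B_{i,t}:=\{M_{s_i,t}>y\geq M_{s_{i+1},t}\},\qquad 0\leq s_i\leq t,
\]
partition $\{M_{0,t}>y\}$. The event $B_{i,t}$ depends only on the increments of $L$ after $s_i$, so it is independent of $\mathcal G_{s_i}$. Let $F(u):=\P(M_{0,u}>y)$ for $u\geq0$ and $F(u):=0$ for $u<0$. By stationarity of the increments, $\P(B_{i,t})=F(t-s_i)-F(t-s_{i+1})$. Therefore
\begin{equation}\label{average}
\int_0^T\P(B_{i,t})\,dt=\int_{T-s_{i+1}}^{T-s_i}F(u)\,du\leq\delta.
\end{equation}

On $B_{i,t}$, for all large $n$ there is a rational $r_n\in[s_i,s_{i+1}\wedge t]$ with $\phi_{r_n,t}(1/n)>y$. If also $t<R$ and $Z_t\leq y$, then $Z_{r_n}<1/n$ by \eqref{below}. So, for any $\eps>0$, either $Z_{s_i}\leq\eps$ or the event
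\[
D_{\delta,t}:=\{t<R,\ Z_s-Z_{s'}>\eps\text{ for some }0\leq s\leq s'\leq t\wedge(s+\delta)\}
\]
occurs. By independence and \eqref{average}, the left side of \eqref{keyineq} is at most
\[
\delta\sum_{s_i\leq T}\P(Z_{s_i}\leq\eps,\ s_i<R)+\int_0^T\P(D_{\delta,t})\,dt.
\]
Let $\delta\to0$. The second term vanishes, since $Z$ is c\`adl\`ag without negative jumps. View the first as a Riemann sum with right endpoints. By right-continuity and Fatou's lemma, its upper limit is at most $\int_0^T\P(Z_s\leq\eps,\ s<R)\,ds$. Letting $\eps\to0$ proves \eqref{keyineq}. The last assertion follows by taking all rational $y$.
\end{proof}

A time change makes the noise coefficient constant. This removes monotonicity as far as the law is concerned.

\begin{cor}\label{law}
For any $\sigma$ as in \eqref{ass}, all solutions in $\cS$ with the same initial value have the same law.
\end{cor}

\begin{proof}
For $Z\in\cS$ the clock $A_t:=\int_0^t\sigma(Z_s)^\alpha ds$ is continuous and strictly increasing. We use the time change theorem for stable integrals \cite{Ka}: on an extension of the basis, $\int_0^t\sigma(Z_{s-})\,dL_s=\tilde L_{A_t}$, where $\tilde L$ has the law of $L$ and is a L\'evy process in the time-changed filtration. The process $Y:=Z\circ A^{-1}$ spends no time at zero and solves $dY=d\tilde L+q(Y)\,ds$ on $[0,A_\infty)$.

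Before it reaches $[N,\infty)$, it solves \eqref{sde} with coefficients $\un{(0,\infty)}$ and $q(\cdot\wedge N)$. Let $Y^{*,N}$ be the functional \eqref{formula} of $\tilde L$ for these coefficients, and put $Y^*:=\liminf_{N\to\infty}Y^{*,N}$. By Lemma \ref{key}, $Y=Y^*$ almost everywhere on $[0,A_\infty)$. Since $\int_0^{A_t}\sigma(Y_u)^{-\alpha}du=t$, we find
\[
A_t=\inf\Big\{s:\int_0^s\sigma(Y_u^*)^{-\alpha}du>t\Big\},\qquad Z_t=\lim_{n\to\infty}n\int_{A_t}^{A_t+1/n}Y_u^*\,du.
\]
Thus $Z$ is a fixed measurable functional of $\tilde L$.
\end{proof}

We turn to existence. Equation $(\mathrm E_\kappa)$ is the stationary forward equation of a solution which is sent back to zero at rate $\kappa$. In the next two lemmas any value $b(0)\geq0$ is allowed.

\begin{lemma}\label{forward}
Let $\mu$ be a measure on $[0,\infty)$ which integrates $1+|b|$ on bounded sets, and which is finite if $\kappa=1$. Put $H(x):=\mu((x,\infty))$ if $\kappa=1$ and $H:=0$ if $\kappa=0$. Then
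\begin{equation}\label{stationary}
\int\big(\cA f+\kappa(f(0)-f)\big)\,d\mu=0\qquad\text{for all }f\in\cD
\end{equation}
if and only if $\sigma^\alpha\mu$ has the density $I(b\mu)-IH$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, \eqref{stationary} reads
\[
\int\cL f\,\sigma^\alpha d\mu=-\int f'\,(b\,d\mu-H\,dx).
\]
Taking $f=J^\alpha\psi$ with $\psi\in C_c^\infty(0,\infty)$ and using \eqref{frac} identifies the density. Conversely, if the density is as stated, the left side equals $\int J^\gamma\cL f\,(b\,d\mu-H\,dx)$, and $J^\gamma\cL f=-f'$.
\end{proof}

\begin{lemma}\label{necessary}
Let $Z$ be a solution with $Z_0=0$ and let $\mu:=\int_0^\infty e^{-t}\,\P(Z_t\in\cdot)\,dt$. Then $\mu$ has a density $m$ on $(0,\infty)$ and, with $H(x)=\int_x^\infty m$,
\begin{equation}\label{resolvent}
\sigma^\alpha m=b(0)\mu(\{0\})\,k+I(bm-H).
\end{equation}
In particular, if $b(0)=0$ and $Z$ is not identically zero, then $(\mathrm E_1)$ is solvable.
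\end{lemma}

\begin{proof}
For $f\in\cD$ the process $e^{-t}f(Z_t)-\int_0^te^{-s}(\cA f-f)(Z_s)\,ds$ is a local martingale. By \eqref{ass}, $\cA f-f$ is the sum of $b^+f'$ and a bounded function. Localization and monotone convergence therefore give $\int b^+f'\,d\mu<\infty$ whenever $f'\geq0$. Thus $\mu$ integrates $|b|$ on bounded sets. The local martingale is then uniformly integrable for every $f\in\cD$, which gives \eqref{stationary} with $\kappa=1$. Apply Lemma \ref{forward}.
\end{proof}

\begin{lemma}\label{homogeneous}
If zero is accessible and $(\mathrm E_1)$ is solvable, then $(\mathrm E_0)$ is solvable.
\end{lemma}

\begin{proof}
Let $m$ solve $(\mathrm E_1)$, and put
\[
H(x):=\int_x^\infty m,\qquad\tilde m(y):=\sigma(y)^{-\alpha}\int_0^yK(x,y)H(x)\,dx.
\]
As $H$ is bounded, the proof of Theorem \ref{T0} shows that $\tilde m$ is integrable on bounded intervals. By \eqref{volterra} and Tonelli's theorem,
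\[
\sigma^\alpha\tilde m+I(b^-\tilde m)=IH+I(b^+\tilde m).
\]
The left side is finite almost everywhere, and $I(b^+\tilde m)(y)\geq k(y)\int_0^yb^+\tilde m$. So $b\tilde m$ is integrable on bounded intervals, and $m+\tilde m$ solves $(\mathrm E_0)$.
\end{proof}

For the converse we use Echeverr\'ia's theorem \cite[Theorems 4.9.17 and 4.3.6]{EK}. Let $E$ be a compact metric space, and let $\mathcal B$ be a linear map from a dense subalgebra of $C(E)$ into $C(E)$ satisfying the positive maximum principle. If a probability measure $\pi$ satisfies $\int\mathcal Bf\,d\pi=0$ for all $f$ in the domain, then the martingale problem for $\mathcal B$ has a stationary c\`adl\`ag solution with marginal $\pi$.

\begin{lemma}\label{sufficient}
Suppose that $(\mathrm E_1)$ is solvable, or that $(\mathrm E_0)$ is solvable and zero is accessible. Then for every $Z_0\geq0$ there is a weak solution in $\cS$.
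\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $m$ solve the relevant equation $(\mathrm E_\kappa)$. Choose a continuous $h:(0,\infty)\to(0,\infty)$ such that
\[
\lim_{x\to0}h(x)(1+|b(x)|)=0,\qquad\int_0^\infty\frac mh<\infty,
\]
and $h=1$ near infinity if $\kappa=1$. This is possible because $(1+|b|)m$, being integrable near zero, remains so after multiplication by a function tending to infinity slowly enough. Put $h(0):=0$. For $f\in\cD$, the function
\[
\mathcal Bf:=h\big(\cA f+\kappa(f(0)-f)\big)
\]
is continuous on $[0,\infty]$, vanishes at $0$, and equals $\kappa(f(0)-f(\infty))$ near infinity. The positive maximum principle holds, and $\cD$ is a dense subalgebra of $C([0,\infty])$. By Lemma \ref{forward} and Echeverr\'ia's theorem, there is a stationary solution $X$ with marginal proportional to $(m/h)\,dx$. In particular, $X$ spends no time at zero.

\textbf{Step 2:} Choose $N$ with $\P(X_0<N)>0$ and condition on this event. Let $\rho$ be the first time $X\geq N$. The clock $A_t:=\int_0^{t}h(X_s)\,ds$ is continuous and strictly increasing on $[0,\rho]$. By the ergodic theorem, $A_\infty=\infty$ on $\{\rho=\infty\}$. The process $U:=X\circ A^{-1}$, stopped at $\tau:=A_\rho$, spends no time at zero. It solves the stopped local martingale problem for $f\mapsto\cA f+\kappa(f(0)-f)$. Also $\int_0^{t\wedge\tau}|b(U_s)|\,ds<\infty$, since $h|b|$ is bounded on $[0,N]$.

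Test functions vanishing on $[0,n]$, with $n\to\infty$, show that $U$ does not jump to infinity. By approximation, the local martingale property extends to bounded $C^2$ functions. So, by \cite[Theorem II.2.42]{JS}, $U$ is a semimartingale which up to $\tau$ has drift $b(U)$, no continuous martingale part, compensated upward jumps with kernel $\sigma(U_-)^\alpha\nu(dz)$, and jumps to zero at rate $\kappa$.

Divide each upward jump by $\sigma(U_-)$, which is positive at almost all times. The resulting point process has compensator $dt\,\nu(dz)$ up to $\tau$. Completing it independently after $\tau$, we obtain a stable process $L$. Apart from its jumps to zero, $U$ satisfies \eqref{sde} with this $L$ up to $\tau$.

\textbf{Step 3:} With positive probability $U$ hits zero before $\tau$. For $\kappa=1$ this is due to the jumps to zero. For $\kappa=0$ it follows from \eqref{exit} with $c=N$. Condition on this event and shift time to the first zero. Stop at $\tau$ or at the next downward jump, whichever comes first, and suppress that downward jump. We obtain a solution which starts at zero, spends no time there, and is defined up to a strictly positive stopping time.

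Continue it by the absorbed solution until it is at zero again. This gives a cycle of length in $(0,\infty]$. The lengths of independent copies of the cycle have infinite sum. Run $\bar Z$ until $T_0$ and then concatenate such copies, together with their driving processes. The result is a weak solution in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A) In both versions, existence is Lemma \ref{sufficient} and uniqueness in law is Corollary \ref{law}. If $\sigma$ is non-decreasing, Lemma \ref{key} and right-continuity show that every solution in $\cS$ satisfies
\[
Z_t=\lim_{n\to\infty}n\int_t^{t+1/n}Z_s^*\,ds\qquad\text{for all }t\geq0.
\]
The right side is a functional of $L$ adapted to its augmented filtration, which is right-continuous. This proves pathwise uniqueness and strong existence. Domination follows from the upper bound in Lemma \ref{key}.

B) By Lemma \ref{homogeneous}, in both versions $(\mathrm E_1)$ is not solvable. Every solution agrees with $\bar Z$ up to $T_0$. Conditionally on $T_0<\infty$, the process $Z_{T_0+\cdot}$ is a solution started at zero, so it vanishes by Lemma \ref{necessary}.
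\end{proof}

\section{Non-Monotone Noise and the Proof of Theorem \ref{T2}}

We first let the noise act only on a sequence of short intervals which are crossed very quickly. Near time zero, two independent solutions then never use their noises simultaneously, so one noise can drive both.

For $n\geq3$ put
\[
a_n:=2^{-10n},\qquad\ell_n:=2^{-11n},\qquad t_n:=2^{-5n},\qquad D_n:=[a_n,a_n+\ell_n].
\]
Let $v(x):=(x\wedge1)^{9/10}$. Choose $b$ locally Lipschitz on $(0,\infty)$ such that $b=\ell_n/t_n=2^{-6n}$ on $D_n$, $v\leq b\leq2^{-6n}$ on $[a_n-\ell_n,a_n+2\ell_n]$, and $b=v$ outside these intervals. Then
\begin{equation}\label{clock}
\Theta_n:=\int_0^{a_n}\frac{dx}{b(x)}=10\cdot2^{-n}+O(4^{-n}).
\end{equation}
With $w(x):=(x(1-x))^+$, set
\[
\sigma_0(x):=\sum_{n\geq3}\ell_nt_n^{-1/\alpha}\,w\Big(\frac{x-a_n}{\ell_n}\Big).
\]
Both $b$ and $\sigma_0$ are bounded and continuous, and vanish at zero.

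\begin{lemma}\label{two}
The equation with coefficients $b,\sigma_0$ and $Z_0=0$ has two solutions, driven by the same stable process, which are positive at all positive times and almost surely differ on $(0,1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} On $D_n$, after scaling space by $\ell_n$ and time by $t_n$, the equation becomes $dX=dt+w(X_-)\,dL$. For $X_0\in[0,1]$, let $\rho$ be the first time $X\geq1$ and let $\xi:=X_\rho-1$. Since $X_t-t$ is a martingale, for any $c>0$,
\[
\E[\rho\wedge t]\leq\E[X_{\rho\wedge t}]\leq1+c+\E[\rho\wedge t]\int_c^\infty z\,\nu(dz).
\]
Taking $c$ large gives $\E[\rho]+\E[\xi]\leq C$, uniformly in $X_0$.

Now let $X_0=0$. By the compensation formula, $p_0:=\P(1\leq\xi\leq2)>0$. Given this event, $\rho$ and $X_{\rho-}=x$, the density of $\xi$ is proportional to $(1+y-x)^{-1-\alpha}$ on $[1,2]$. It is therefore at most $8$.

\textbf{Step 2:} Outside $\bigcup_nD_n$ a positive solution moves upwards with speed $b$. In particular it never crosses any $a_n$ downwards. By Step 1, the mean time to reach $[a_n,\infty)$ from any $x>0$ is at most $\Theta_n+C\sum_{j>n}t_j$. Hence $\P_x(Z_t<a_n)\leq C2^{-n}/t$. The coefficients are bounded and continuous, so as $x\to0$ these solutions are tight and their limit points are weak solutions from zero \cite{KP}. Such a limit $Z$ inherits the bound. Thus almost surely $Z_t>0$ for all $t>0$.

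Let $S_n$ be the first time $Z\geq a_n$, so that $S_n\downarrow0$. By Step 1, the probability that $Z$ leaves $D_j$ by a jump into $[a_{j-1},\infty)$ is at most $C\ell_j/a_{j-1}$. This is summable, so $Z_{S_n}=a_n$ for all large $n$.

If $Z_{S_n}=a_n$, let $(\rho_n,\xi_n)$ be the rescaled crossing time and overshoot of $D_n$. Otherwise let it be an independent sample of $(\rho,\xi)$ for $X_0=0$. The strong Markov property at the times $S_n$ shows that these pairs are i.i.d. Adding up travel times, we get for all large $n$
\[
S_n=\Theta_n+V_n,\qquad V_n:=\sum_{j>n}\zeta_j,\qquad\zeta_j:=t_j\rho_j-\int_{a_j}^{a_j+\ell_j(1+\xi_j)}\frac{dx}{b(x)}.
\]
Since $b\geq2^{-9j}$ on $[a_j,\infty)$, we have $\E|\zeta_j|\leq C4^{-j}$. With \eqref{clock} this gives
\begin{equation}\label{separate}
2^nS_n\to10,\qquad2^nt_n\rho_n\to0\qquad\text{almost surely.}
\end{equation}

\textbf{Step 3:} Except with probability $(1-p_0)^n$, there is a first $j\in(n,2n]$ with $\xi_j\in[1,2]$. On this range $|\partial\zeta_j/\partial\xi_j|\geq4^{-j}/2$. Condition on $j$, on $\rho_j$ and on all the other pairs. The density bound in Step 1 yields
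\[
\sup_z\P(|V_n-z|\leq\eps)\leq(1-p_0)^n+C16^n\eps.
\]
Let $(Z',L')$ be an independent copy of $(Z,L)$. Since $V_n$ is independent of $(V_n',\rho_n,\rho_n')$,
\[
\P\big(|V_n-V_n'|\leq t_n(\rho_n+\rho_n')\big)\leq(1-p_0)^n+C2^{-n}.
\]
It follows that $[S_n,S_n+t_n\rho_n]$ and $[S_j',S_j'+t_j\rho_j']$ are disjoint for all large $n,j$. For $n=j$ we use the Borel--Cantelli lemma, and for $n\neq j$ we use \eqref{separate}. Hence $Z$ and $Z'$ differ on every interval $(0,\eps)$, and the stopping time
\[
R:=1\wedge\inf\{t:\sigma_0(Z_t)\sigma_0(Z_t')>0\}
\]
is strictly positive. In the joint filtration, the process
\[
\tilde L_t:=\int_0^t\un{\{\sigma_0(Z_{s-})>0\}}\,dL_s+\int_0^t\un{\{\sigma_0(Z_{s-})=0\}}\,dL_s'
\]
has the characteristics of $L$, so it is a stable process. It drives $Z$ at all times and $Z'$ on $[0,R]$. After $R$, replace $Z'$ by the solution driven by $\tilde L$ from $Z_R'>0$.
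\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It remains to make the noise coefficient positive. Take $Z,Z'$ from Lemma \ref{two}, and choose $\delta>0$ with
\begin{equation}\label{gap}
\P\Big(\sup_{0<t\leq1}|\log Z_t-\log Z_t'|>2\delta\Big)>2\delta.
\end{equation}
Start with $\sigma^{(2)}:=\sigma_0$ and $Z^{(2)}:=Z$. For $j\geq3$ put
\[
\sigma^{(j)}(x):=\sigma^{(j-1)}(x)+\eps_j\min\{(x-3a_j)^+,1\}.
\]
Let $Z^{(j)}$ follow $Z^{(j-1)}$ until it reaches $[2a_j,\infty)$, and then solve the equation with coefficient $\sigma^{(j)}$. It solves that equation from time zero. Both noise coefficients vanish near $2a_j$, so both processes then remain in $[2a_j,\infty)$, where all coefficients are bounded and Lipschitz. By continuous dependence on the coefficients, we can choose $\eps_j\in(0,2^{-j})$ with
\[
\P\Big(\sup_{0<t\leq j}|\log Z_t^{(j)}-\log Z_t^{(j-1)}|>\delta2^{-j}\Big)\leq\delta2^{-j},
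\]
and such that the same holds for the sequence built from $Z'$.

The functions $\sigma^{(j)}$ converge uniformly to a bounded continuous $\sigma$ which vanishes only at zero, and $\sigma-\sigma_0$ is Lipschitz. By the Borel--Cantelli lemma, the logarithms of both sequences of solutions converge uniformly on every $(0,T]$. The limits are positive for $t>0$ and solve \eqref{sde} with coefficients $b,\sigma$. By \eqref{gap}, they differ with positive probability.

Finally, a solution in $\cS$ determines its noise through $dL=\sigma(Z_-)^{-1}(dZ-b(Z)\,dt)$. By Corollary \ref{law}, the joint law of $(Z,L)$ is thus unique in $\cS$. If one such solution were strong, all would be the same function of their noise, which we have just excluded.
\end{proof}

\section{Sticky Solutions and the Proof of Theorem \ref{T3}}

The first lemma concerns general coefficients and will also be used in Section 6.

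\begin{lemma}\label{small}
Suppose that $q^+\leq\bar q$ on $(0,1]$, where $\bar q$ is non-increasing and $\int_0^1k\bar q<\infty$. Then $(\mathrm E_1)$ is not solvable.
\end{lemma}

\begin{proof}
Let $m$ be a solution and put $u:=\sigma^\alpha m$. Since $\int_x^\infty m>0$ for small $x$, we have $0\leq u<I(q^+u)$ almost everywhere. Hence $0<\int_0^aq^+u<\infty$ for every $a>0$. For $a\leq1$, using $q^+(y)\leq\bar q(y-x)$,
\[
\int_0^aq^+u\leq\int_0^aq^+(x)u(x)\int_x^ak(y-x)q^+(y)\,dy\,dx\leq\Big(\int_0^ak\bar q\Big)\int_0^aq^+u.
\]
This is impossible for small $a$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{T3}. Equations with continuous coefficients of linear growth have weak solutions \cite[Proposition 2]{Fo}. Extend $\sigma$ by $0$ and $b$ by $b(0)$ to the negative half-line. Solutions then stay non-negative, so weak existence holds in our sense.

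\begin{lemma}\label{sticky}
If pathwise uniqueness holds for $Z_0=0$, then the solution started at zero belongs to $\cS$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Weak existence and pathwise uniqueness imply strong existence \cite{Ku}. Let $X^s$ be the solution started from zero at time $s$. Then $X_t^s$ is measurable for the completed $\sigma$-field $\mathcal F_{s,t}$ generated by the increments of $L$ on $[s,t]$. Two solutions which are both zero at a stopping time agree afterwards. Together with Lemma \ref{compare}, this gives for $s\leq s'\leq t$, almost surely,
\begin{equation}\label{flow}
X_t^s\geq X_t^{s'},\qquad\text{with equality on }\{X_{s'}^s=0\}.
\end{equation}
Thus $p(t):=\P(X_t^0=0)$ is non-increasing, and
\[
p(s+u)\geq\P(X_s^0=X_{s+u}^0=0)=p(s)p(u).
\]

Suppose that $X^0\notin\cS$, so that $\int_0^Tp>0$ for some $T$. Translations are continuous in $L^1$, hence
\[
p(u)\int_0^Tp(s)\,ds=\E\int_0^T\un{\{X_s^0=X_{s+u}^0=0\}}\,ds\longrightarrow\int_0^Tp(s)\,ds
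\]
as $u\downarrow0$. So $p(0+)=1$, and then $p>0$ everywhere. Since $b(0)>0$, the solution is not identically zero. We can therefore fix a rational $t$ with $p(t/2)<1$.

\textbf{Step 2:} For rational $s\in[0,t]$ let $E_s:=\{X_t^s>0\}$. These events decrease in $s$, and $\P(E_s)=1-p(t-s)$. Put $\zeta:=\sup\{s:E_s\text{ occurs}\}$. We have $\P(\zeta\geq t/2)>0$, while $\P(\zeta=t)=0$ because $p(0+)=1$. Hence
\begin{equation}\label{inside}
\P(0<\zeta<t)>0.
\end{equation}

Consider $N_s:=\P(E_0\mid\mathcal F_{s,t})$. On $E_s$ it equals $1$. On the complement, \eqref{flow} gives $N_s\leq\P(X_s^0>0)\leq1-p(t)$. Now $(N_{t-u})_{u\leq t}$ is a martingale in the natural filtration of the reversed L\'evy process $L_t-L_{(t-u)-}$. On $\{0<\zeta<t\}$, its c\`adl\`ag version jumps by at least $p(t)$ at $u=t-\zeta$. Every martingale in this filtration is an integral with respect to the compensated jump measure \cite[Theorem III.4.34]{JS}, so it can only jump when the L\'evy process does. Therefore
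\begin{equation}\label{jump}
\Delta L_\zeta>0\quad\text{almost surely on }\{0<\zeta<t\}.
\end{equation}

\textbf{Step 3:} Fix $\eps>0$. Let $\tau$ be the time of the first jump of $L$ larger than $\eps$, and put $c:=\nu((\eps,\infty))$ and $\delta:=t/n$. By the compensation formula,
\[
\P(\tau\leq\delta,\ X_{\tau-}^0>0)\leq c\int_0^\delta(1-p(s))\,ds\leq c\delta(1-p(\delta)).
\]
If $X_{\tau-}^0=0$, then $X_\tau^0=0$ because $\sigma(0)=0$. Restarting at $\tau$, we get
\[
\P(\tau\leq\delta,\ X_{\tau-}^0=0,\ X_\delta^0>0)\leq c\delta(1-p(\delta)).
\]
If $i\delta<\zeta<(i+1)\delta$, then $E_{i\delta}$ occurs and $E_{(i+1)\delta}$ does not. By \eqref{flow}, this forces $X_{(i+1)\delta}^{i\delta}>0$. As $L$ does not jump at grid points, stationarity gives
\[
\P(0<\zeta<t,\ \Delta L_\zeta>\eps)\leq n\,\P(\tau\leq\delta,\ X_\delta^0>0)\leq2ct(1-p(\delta)).
\]
The right side vanishes as $n\to\infty$. Since $\eps$ is arbitrary, this contradicts \eqref{inside} and \eqref{jump}.
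\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A solution in $\cS$ remains a solution if $b(0)$ is reset to zero, so Section 3 applies to it.

Assume \eqref{yw} and let $Z$ be a solution from zero. In \eqref{resolvent} we have $H\leq1$, and $b>0$ near zero. For almost every small $y$ it follows that
\[
\sigma(y)^\alpha m(y)\geq b(0)\mu(\{0\})k(y)-\frac{y^\gamma}{\Gamma(\alpha)}.
\]
As $m$ is integrable and $y^\gamma=o(k(y))$, condition \eqref{yw} forces $\mu(\{0\})=0$. Shifting to $T_0$ shows that every solution, from any initial value, belongs to $\cS$. Pathwise uniqueness follows from Lemma \ref{key}.

Now assume that the integral in \eqref{yw} converges. Lemma \ref{small} applies with $\bar q=C\sigma^{-\alpha}$. By Lemma \ref{necessary}, no solution from zero belongs to $\cS$. By Lemma \ref{sticky}, pathwise uniqueness fails for $Z_0=0$.

To treat $Z_0>0$, take $\varphi$ supported in $[0,a]$ in \eqref{fg}, with $a\leq1$. Since $g=J^\gamma((bg+\varphi)\sigma^{-\alpha})$ and $\sigma$ is non-decreasing,
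\[
\sup_{[\eps,a]}g\leq\Big(1+C\sup_{[\eps,a]}g\Big)\int_0^ak\sigma^{-\alpha}.
\]
For small $a$ this bounds $g$ uniformly in $\eps$. Thus $f(0+)<\infty$ and zero is accessible. Run the solution from $Z_0$ until $T_0$, and attach an independent pair of different solutions from zero together with their common noise.
\end{proof}

\begin{remark}
Steps 1 and 2 of Lemma \ref{sticky} also apply to Brownian noise. There they already give a contradiction, since all martingales are continuous. Positive occupation time at zero for $dZ=Z^\beta dB+\theta\,dt$, with $0<\beta<1/2$ and $\theta>0$, is discussed by Hughes and Ortgiese \cite{HO}, who leave pathwise uniqueness open. The argument shows that the two properties are incompatible.
\end{remark}

\section{Power Coefficients}

Let $G(\lambda):=\Gamma(\alpha-\lambda)/\Gamma(1-\lambda)$ for $\lambda\in[0,1)$, and $G(1):=0$. This function is continuous, and it is strictly decreasing by the strict log-convexity of $\Gamma$. Moreover $G(0)=\Gamma(\alpha)$ and $G(1\wedge(1-\eta_*))=\theta_*$. In particular $\theta_*<\Gamma(\alpha)$.

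\begin{proof}[Proof of Corollary \ref{C}]
\textbf{Hitting zero:} We use Lyapunov functions, as in \cite{LYZ}. For $0<\lambda<1$, the formula $\cL f=J^{2-\alpha}f''$ and the Beta integral give
\begin{align*}
\cA x^\lambda&=\lambda\big(\theta x^{\eta-\eta_*}-G(\lambda)\big)x^{\lambda-1+\eta_*},\\
\cA\log x&=\big(\theta x^{\eta-\eta_*}-\Gamma(\alpha)\big)x^{\eta_*-1}.
\end{align*}
In cases i) and ii), for small $\lambda$ we have $\cA x^\lambda\leq-1$ on some interval $(0,c)$. For $x<c$, the exit time $\tau$ from this interval satisfies $\E_x[\tau]+\E_x[\bar Z_\tau^\lambda]\leq x^\lambda<c^\lambda$. Hence zero is accessible.

In case iii), $\cA\log x\geq0$ near zero. Take a smooth $V\geq0$ on $(0,\infty)$ with bounded support which equals $-\log x$ near zero. Then $\cA V\leq C$, so $V(\eps)\P_x(T_\eps\leq t)\leq V(x)+Ct$. Letting $\eps\to0$ gives $T_0=\infty$.

\textbf{Case ii):} Choose $0<\lambda<1\wedge(1-\eta)$ with $G(\lambda)=\theta$, and put $m(x):=x^{-\eta-\lambda}$. Both $m$ and $bm=\theta x^{-\lambda}$ are integrable near zero, and
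\[
I(bm)(y)=\frac{\theta}{G(\lambda)}\,y^{\gamma-\lambda}=y^{\alpha\beta}m(y).
\]
So $(\mathrm E_0)$ is solvable and Theorem \ref{T1} A) applies.

\textbf{Case i):} By Theorem \ref{T1} B), it suffices to show that $(\mathrm E_1)$ is not solvable. If $\theta=0$ or $\eta>\eta_*$, this follows from Lemma \ref{small} with $\bar q(x)=\theta x^{-(\alpha\beta-\eta)^+}$, because $\alpha\beta-\eta_*=\gamma$. There remains the case $\eta=\eta_*>0$ and $0<\theta\leq\theta_*$. A solution $m$ would satisfy $m<\sigma^{-\alpha}I(bm)$ almost everywhere. Since $J^\gamma(\sigma^{-\alpha})(x)=x^{-\eta}/\theta_*$, integration gives
\[
\int_0^\infty m<\int_0^\infty bm\,J^\gamma(\sigma^{-\alpha})=\frac{\theta}{\theta_*}\int_0^\infty m,
\]
which is impossible.
\end{proof}

\end{document}
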